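\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}

\def\ep{\varepsilon}
\def\Lip{{\rm Lip}}
\def\dist{{\rm dist}}
\def\A{\mathcal A}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}

\begin{document}

\title[Composition of Lipschitz $p$-summing operators]{On the composition of Lipschitz $p$-summing operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the problem of Farmer and Johnson on the existence of a composition formula for Lipschitz $p$-summing operators. The composition of a Lipschitz $p$-summing map with a Lipschitz $q$-summing map is always Lipschitz $r$-summing if and only if $r\geq\min\{p,q\}$. Thus the gain of summability in Pietsch's composition theorem disappears entirely, for all exponents. There is still no gain if one of the two factors is linear, or if any finite number of factors is allowed. In particular, some Lipschitz $2$-summing map on $\ell_2$ is not Lipschitz $r$-summing for any $r<2$. On the other hand, a differentiation argument shows that Pietsch's inequality does hold when the composition is linear.
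\end{abstract}

\maketitle

\section*{Introduction}

Lipschitz $p$-summing maps were defined by Farmer and Johnson \cite{FJ}, who proved a domination theorem for them and showed that the Lipschitz $p$-summing norm $\pi_p^L$ agrees with the usual norm $\pi_p$ on linear operators. Their work was one of the origins of the theory of Lipschitz operator ideals (see e.g.\ \cite{ARSPY,AT,TV}), where a recurring task is to decide which theorems about a linear ideal remain true for its Lipschitz counterpart.

One of the basic results on summing operators is the composition theorem of Pietsch \cite{Pie}. It says that if $T$ is $q$-summing and $S$ is $p$-summing, then
\begin{equation}\label{eq:Pietsch}
\pi_r(S\circ T)\leq \pi_p(S)\,\pi_q(T),\qquad\text{where}\quad \frac1r=\min\Big\{1,\frac1p+\frac1q\Big\}.
\end{equation}
For instance, the composition of two $2$-summing operators is $1$-summing. The first question in the list of Farmer and Johnson \cite[Problem~1]{FJ} concerns this inequality.

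\begin{problem}
Is there a composition formula for Lipschitz $p$-summing operators? More precisely, does \eqref{eq:Pietsch} hold for Lipschitz maps between metric spaces, with the norms $\pi^L$ in place of $\pi$?
\end{problem}

By the ideal property, $S\circ T$ is Lipschitz $r$-summing for $r=\min\{p,q\}$, so the question is whether something is gained when $p,q>1$. The maps which produce such a gain are the Lipschitz mixing operators, introduced and characterized by Ch\'avez-Dom\'{\i}nguez \cite{CD}. Related parts of the linear theory, such as extrapolation and $p$-nuclear operators, were carried over to the Lipschitz setting by Chen and Zheng \cite{CZ1,CZ2}. We know of no earlier answer to the problem.

The problem is related to the work of Albarrac\'{\i}n and Turco \cite{AT} on the ideals $\Lip_0\circ\A\circ\Lip_0$. Building on an idea of Johnson, Maurey and Schechtman \cite{JMS}, they replace a Lipschitz factor by its derivative at a suitable point. In this way they show, for many operator ideals $\A$, that a linear operator which factors through a member of $\A$ by means of Lipschitz maps belongs to $\A$. The composition problem asks what happens when a Lipschitz map is placed {\it between} two summing operators, and we will see that the same method proves \eqref{eq:Pietsch} whenever $S\circ T$ is linear.

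The purpose of this article is to show that in general the answer is negative, and that no weaker formula holds either. Given $1<p,q<\infty$, we construct sequences $\tau\in\ell_p$ and $\sigma\in\ell_q$ and a Lipschitz map $B$ such that the composition
$$
c_0\xrightarrow{\ D_\sigma\ }\ell_q\xrightarrow{\ B\ }c_0\xrightarrow{\ D_\tau\ }\ell_p
$$
is not Lipschitz $r$-summing for any $r<\min\{p,q\}$. Here $D_\sigma$ and $D_\tau$ are diagonal operators.

This construction uses a standard estimate. The derivative of a $1$-Lipschitz function on $\ell_\infty^M$ lies in the unit ball of $\ell_1^M$, so the function hardly depends on a typical coordinate. We use these coordinates to keep apart the edges of a grid. An $r$-average fails to detect that the edges have been separated, while a $q$-average with $q>r$ does detect it. The gluing along hyperplanes at widely separated scales which we employ is reminiscent of the wormholes of Laakso \cite{Laa}.

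The plan is the following. Section~\ref{Sec:Background} collects the definitions and the known facts that we need. Section~\ref{Sec:Linear} contains the two consequences of differentiation: the composition formula for linear compositions (Corollary~\ref{Coro:Linear}) and an estimate for oscillations (Lemma~\ref{Lemma:Osc}). The main construction is carried out in Section~\ref{Sec:Gates} (Theorem~\ref{Theo:Transfer}). In Section~\ref{Sec:Main} we iterate it to treat any finite number of factors (Theorem~\ref{Theo:Main}), and we obtain the solution of the problem (Theorem~\ref{Theo:Solution}). We end with consequences for Hilbert spaces and for Lipschitz nuclear, integral and mixing operators.

Our references are the book of Diestel, Jarchow and Tonge \cite{DJT} for linear summing operators and the book of Benyamini and Lindenstrauss \cite{BL} for the extension and differentiation of Lipschitz maps.

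\section{Notation and background}\label{Sec:Background}

The letters $X,Y,Z$ stand for metric spaces, and $E,F$ for real Banach spaces. The Lipschitz constant of a map $f$ is $\Lip(f)$, and $\Lip_0(E,F)$ is the space of Lipschitz maps from $E$ to $F$ which vanish at the origin. Once a base point of $X$ is chosen, $B_{X^\#}$ denotes the set of real $1$-Lipschitz functions on $X$ vanishing at that point. It is compact in the topology of pointwise convergence. Only increments of functions will matter, so the choice of the base point plays no role.

By McShane's theorem, a real Lipschitz function defined on a subset of $X$ extends to $X$ with the same constant. Working coordinatewise, the same holds for maps with values in $\ell_\infty^m$.

Let $1\leq p<\infty$. A map $T\colon X\to Y$ is {\it Lipschitz $p$-summing} if there is $C\geq0$ such that
\begin{equation}\label{eq:Def}
\sum_{i} a_i\, d(Tx_i,Ty_i)^p\leq C^p\sup_{f\in B_{X^\#}}\sum_i a_i\,|f(x_i)-f(y_i)|^p
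\end{equation}
for all finite families of points $x_i,y_i\in X$ and weights $a_i\geq0$. The least such $C$ is $\pi_p^L(T)$, and we put $\pi_p^L(T)=\infty$ if there is none. We write $\Pi_p^L$ for the class of these maps and $\Pi_p$ for the ideal of linear $p$-summing operators. The following domination theorem is part of \cite[Theorem~1]{FJ}.

\begin{theorem}[Farmer--Johnson]\label{Theo:Domination}
A map $T\colon X\to Y$ satisfies $\pi_p^L(T)\leq C$ if and only if there is a regular Borel probability measure $\mu$ on $B_{X^\#}$ such that
$$
d(Tx,Ty)^p\leq C^p\int|f(x)-f(y)|^p\,d\mu(f)\qquad\text{for all }x,y\in X.
$$
\end{theorem}

It follows that $\Lip(T)\leq\pi_p^L(T)\leq\pi_r^L(T)$ when $r\leq p$. We will also use the ideal property $\pi_p^L(g\circ T\circ h)\leq\Lip(g)\,\pi_p^L(T)\,\Lip(h)$. Note that $\pi_p^L(T)$ depends only on the distances between the values of $T$.

For $\sigma\in\ell_p$, let $D_\sigma\colon c_0\to\ell_p$ be the diagonal operator $D_\sigma x=(\sigma_ix_i)_i$. We use the same notation for diagonal operators from $\ell_\infty^k$ to $\ell_p^k$. The coordinate functionals show that both $\pi_p(D_\sigma)$ and $\pi_p^L(D_\sigma)$ are at most $\|\sigma\|_p$.

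Finally, if $w=(w_1,\dots,w_M)$ is a finite sequence, $w^{j,t}$ is the sequence obtained from $w$ by replacing its $j$-th term with $t$.

\section{About the linear operators in $\Pi_p^L\circ\Pi_q^L$}\label{Sec:Linear}

Recall that a Lipschitz map from a finite-dimensional normed space into a space with the Radon--Nikod\'ym property is Gateaux differentiable almost everywhere \cite[Theorem~6.42]{BL}. As in \cite[Section~4]{AT}, we apply this to the $L_p$ spaces which appear in the domination theorem. The outcome is that the composition formula is true at the infinitesimal level.

\begin{theorem}\label{Theo:Infinitesimal}
Let $1<p,q<\infty$ and $1/r=\min\{1,1/p+1/q\}$. Let $E$ be finite-dimensional, $T\in\Pi_q^L(E,Y)$ and $S\in\Pi_p^L(Y,Z)$. Then for almost every $x\in E$ there is a linear operator $A_x$ from $E$ into a Banach space such that $\pi_r(A_x)\leq\pi_p^L(S)\,\pi_q^L(T)$ and
$$
\limsup_{t\to0}\frac{d\big(ST(x+tv),ST(x)\big)}{|t|}\leq\|A_xv\|\qquad\text{for all }v\in E.
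$$
\end{theorem}

\begin{proof}
We may suppose that $S\circ T$ is not constant. After rescaling the metrics of $Y$ and $Z$, we may also suppose that $\pi_q^L(T)=\pi_p^L(S)=1$. Let $\mu$ and $\nu$ be the measures given by Theorem~\ref{Theo:Domination} for $T$ and $S$. Define $\Phi\colon E\to L_q(\mu)$ and $\Psi\colon E\to L_p(\nu)$ by
$$
\Phi(x)(f)=f(x)\qquad\text{and}\qquad\Psi(x)(g)=g(Tx).
$$
For $x,y\in E$ we have
\begin{gather*}
\|\Phi(x)-\Phi(y)\|_\infty\leq\|x-y\|,\qquad \|\Psi(x)-\Psi(y)\|_\infty\leq\|\Phi(x)-\Phi(y)\|_q,\\
d(STx,STy)\leq\|\Psi(x)-\Psi(y)\|_p.
\end{gather*}
In particular, $\Phi$ and $\Psi$ are Lipschitz maps into reflexive spaces, so both are Gateaux differentiable at almost every $x$. Fix such an $x$ and put $A_x=D\Psi(x)$. The third inequality gives the estimate for the upper limit.

Closed balls of $L_\infty$ are closed in $L_q$ and in $L_p$. Hence the first two inequalities yield
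$$
\|D\Phi(x)v\|_\infty\leq\|v\|\qquad\text{and}\qquad\|D\Psi(x)v\|_\infty\leq\|D\Phi(x)v\|_q.
$$
Let $G\subset L_q(\mu)$ be the range of $D\Phi(x)$. The first estimate shows that $D\Phi(x)\colon E\to G$ has $q$-summing norm at most $1$. By the second, $A_x=i_p\circ R\circ D\Phi(x)$, where $R\colon G\to L_\infty(\nu)$ is linear with $\|R\|\leq1$ and $i_p\colon L_\infty(\nu)\to L_p(\nu)$ is the inclusion. Since $\pi_p(i_p)=1$, the linear inequality \eqref{eq:Pietsch} gives $\pi_r(A_x)\leq1$.
\end{proof}

\begin{corollary}\label{Coro:Linear}
Let $p,q,r$ be as above, and let $E$ and $F$ be Banach spaces. If $T\in\Pi_q^L(E,Y)$, $S\in\Pi_p^L(Y,F)$ and $S\circ T$ is linear, then
$$
\pi_r(S\circ T)\leq\pi_p^L(S)\,\pi_q^L(T).
$$
\end{corollary}

\begin{proof}
It is enough to bound the $r$-summing norm of the restriction of $S\circ T$ to a finite-dimensional subspace. There, Theorem~\ref{Theo:Infinitesimal} provides an operator $A_x$ with the required norm such that $\|STv\|\leq\|A_xv\|$ for every $v$.
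\end{proof}

The second use of differentiation is a standard estimate. It transfers to Lipschitz functions the linear fact that the unit vectors of $\ell_\infty^M$ have weak $\ell_1$-norm equal to $1$. Consider a box $Q=\prod_{j=1}^M[0,L_j]\subset\ell_\infty^M$, and let $\E_w$ be the average with respect to normalized Lebesgue measure on $Q$. For a continuous function $\varphi\colon Q\to\R$, set
$$
o_j\varphi(w)=\max_{0\leq t,t'\leq L_j}|\varphi(w^{j,t})-\varphi(w^{j,t'})|.
$$

\begin{lemma}\label{Lemma:Osc}
If $\varphi\colon Q\to\R$ is $1$-Lipschitz and $1\leq r<\infty$, then
$$
\sum_{j=1}^M\E_w\Big(\frac{o_j\varphi(w)}{L_j}\Big)^r\leq1.
$$
\end{lemma}

\begin{proof}
Since $o_j\varphi\leq L_j$, it suffices to treat $r=1$. At almost every point of $Q$ the function $\varphi$ has a derivative, which is a functional of norm at most $1$ on $\ell_\infty^M$. Thus $\sum_j|\partial_j\varphi|\leq1$ almost everywhere. Moreover, $o_j\varphi(w)\leq\int_0^{L_j}|\partial_j\varphi(w^{j,t})|\,dt$. By Fubini's theorem, $\E_w\,o_j\varphi\leq L_j\,\E_w|\partial_j\varphi|$. Now divide by $L_j$ and sum over $j$.
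\end{proof}

\begin{example}\label{Ex:Diagonal}
Let $1\leq r<p<\infty$ and $\tau=(m^{-1/p},\dots,m^{-1/p})\in\R^m$. Then $\|\tau\|_p=1$, while $D_\tau\colon\ell_\infty^m\to\ell_p^m$ satisfies $\pi_r^L(D_\tau)\geq m^{1/r-1/p}$.
\end{example}

\begin{proof}
Suppose that $\pi_r^L(D_\tau)\leq C$, and let $\mu$ be a dominating measure. For $w\in[0,1]^m$ and $j\leq m$,
$$
m^{-r/p}=\|D_\tau w^{j,1}-D_\tau w^{j,0}\|_p^r\leq C^r\int\big(o_jf(w)\big)^r\,d\mu(f).
$$
Averaging over $w$, summing over $j$ and using Lemma~\ref{Lemma:Osc}, we get $m^{1-r/p}\leq C^r$.
\end{proof}

\section{Grids with gates at separated scales}\label{Sec:Gates}

In this section we build a Lipschitz $q$-summing map which, placed in front of a given map, does not improve its $r$-summability for a given $r<q$.

Fix $m,N\in\N$ and consider the grid
$$
V=\{0,1,\dots,N\}^m\subset\ell_\infty^m.
$$
An {\it edge} is a set $\{v,v'\}\subset V$ with $\|v-v'\|_\infty=1$. Let $e_1,\dots,e_\kappa$ be a list of the edges. Any two points $v,v'\in V$ are joined by a path of $\|v-v'\|_\infty$ edges. Therefore, the Lipschitz constant of a function on $V$ is its largest increment along an edge.

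Fix also $1<q<\infty$, a real number $\lambda\geq N+1$ and $M\in\N$. Put
\begin{equation}\label{eq:K}
s_j=\lambda^{-j}\quad(1\leq j\leq M),\qquad K=3N\big(2M(|V|+1)\big)^{1/q},
\end{equation}
and
$$
Q=\prod_{j=1}^M[0,\kappa Ks_j]\subset\ell_\infty^M,\qquad\Omega=Q\times V^M.
$$
The points of $\Omega$ are written $(w,u)$, with $w\in Q$ and $u=(u_1,\dots,u_M)\in V^M$. We call the number $tKs_j$ the {\it gate} of the edge $e_t$ at level $j$. The idea is that $u_j$ may cross an edge only when $w_j$ is at the gate of that edge.

\begin{definition}\label{Def:Admissible}
A function $\varphi\colon\Omega\to\R$ is called admissible if it satisfies the following conditions.
\begin{enumerate}[\upshape (a)]
\item For every $u\in V^M$, the function $\varphi(\cdot,u)$ is $1$-Lipschitz on $Q$.
\item If $e_t=\{v,v'\}$ and $w_j=tKs_j$, then $|\varphi(w,u^{j,v})-\varphi(w,u^{j,v'})|\leq s_j$ for every $u\in V^M$.
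\end{enumerate}
\end{definition}

Given $\varphi\colon\Omega\to\R$, a level $j$ and $(w,u)\in\Omega$, define the {\it slice} $\varphi_{j,w,u}\colon V\to\R$ by
$$
\varphi_{j,w,u}(v)=s_j^{-1}\varphi(w,u^{j,v}).
$$
Let $\E$ denote the average over independent and uniformly distributed $j\in\{1,\dots,M\}$, $w\in Q$ and $u\in V^M$. The first lemma says that, on average, an admissible function behaves as if every edge could be crossed everywhere.

\begin{lemma}\label{Lemma:Slices}
If $\varphi$ is admissible and $1\leq r<\infty$, then
$$
\big(\E\,\Lip(\varphi_{j,w,u})^r\big)^{1/r}\leq1+2\kappa K\Big(\frac{|V|}{M}\Big)^{1/r}.
$$
\end{lemma}

\begin{proof}
Write $o_j(w,u)$ for the oscillation $o_j\psi(w)$ of the function $\psi=\varphi(\cdot,u)$. Let $e_t=\{v,v'\}$. We move $w_j$ to the gate $tKs_j$, cross the edge, and move back. By (b),
$$
|\varphi(w,u^{j,v})-\varphi(w,u^{j,v'})|\leq o_j(w,u^{j,v})+s_j+o_j(w,u^{j,v'}).
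$$
Consequently,
\begin{equation}\label{eq:Slice}
\Lip(\varphi_{j,w,u})\leq1+2\max_{v\in V}\frac{o_j(w,u^{j,v})}{s_j}.
\end{equation}
If $u$ and $v$ are independent and uniform, then $u^{j,v}$ is uniform in $V^M$. Bounding the maximum by the sum, and then applying Lemma~\ref{Lemma:Osc} with $L_j=\kappa Ks_j$ for each fixed $u$, we obtain
$$
\E\max_{v\in V}\Big(\frac{o_j(w,u^{j,v})}{s_j}\Big)^r\leq|V|\;\E\Big(\frac{o_j(w,u)}{s_j}\Big)^r\leq|V|\,\frac{(\kappa K)^r}{M}.
$$
The conclusion follows from \eqref{eq:Slice} and the triangle inequality in $L_r$.
\end{proof}

The second lemma says that a $q$-average of admissible functions is enough to recover the point $\sum_js_ju_j$ in a Lipschitz way.

\begin{lemma}\label{Lemma:Recover}
There exist $k\in\N$, a map $\iota\colon\Omega\to\ell_\infty^k$ whose coordinates are admissible, a vector $\sigma\in\R^k$ with $\|\sigma\|_q=1$, and a map $B\colon\ell_q^k\to\ell_\infty^m$ with $\Lip(B)\leq8$, such that
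$$
B\big(D_\sigma\,\iota(w,u)\big)=\sum_{j=1}^Ms_ju_j\qquad\text{for all }(w,u)\in\Omega.
$$
\end{lemma}

\begin{proof}
For $v\in V$, let $H_j(v)=\{tKs_j\colon v\in e_t\}$ be the set of gates at level $j$ of the edges which contain $v$. We use two indexed families of functions on $\Omega$.

The first family consists of the functions
$$
\varphi_\alpha(w,u)=\sum_{j=1}^Ms_j\alpha_j(u_j),
$$
where $\alpha=(\alpha_1,\dots,\alpha_M)$ runs over all $M$-tuples of maps $\alpha_j\colon V\to\{0,1\}$. These functions are clearly admissible.

The second family has $M(|V|+1)$ members. They are the coordinate functions $(w,u)\mapsto w_j$, which are admissible, and the functions
$$
h_{j,v}(w,u)=\begin{cases}\dist\big(w_j,H_j(v)\big)&\text{if }u_j=v,\\0&\text{if }u_j\neq v,\end{cases}
$$
for $j\leq M$ and $v\in V$. The function $h_{j,v}$ satisfies (a). It does not change when an edge is crossed at a level other than $j$. If an edge $e_t$ is crossed at level $j$ with $w_j=tKs_j$, then $h_{j,v}$ vanishes on both sides, because either $v\notin e_t$ or $w_j\in H_j(v)$. So $h_{j,v}$ is admissible as well.

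Let $\iota$ be the map whose coordinates are all these functions. Choose $\sigma\geq0$ so that the weights $\sigma_i^q$ give total mass $1/2$ to each family and are constant within each family. Take two points $x=(w,u)$ and $x'=(w',u')$ of $\Omega$, and put $\Delta=\|D_\sigma\iota(x)-D_\sigma\iota(x')\|_q$. We claim that
\begin{equation}\label{eq:Claim}
\Big\|\sum_{i=1}^Ms_i(u_i-u_i')\Big\|_\infty\leq8\Delta.
\end{equation}
We may assume that $u\neq u'$. Let $j$ be the first index with $u_j\neq u_j'$, and let $d=\|u_j-u_j'\|_\infty\in\{1,\dots,N\}$. Since $\lambda\geq N+1$, the left-hand side of \eqref{eq:Claim} is at most
$$
s_j\Big(d+\frac{N}{\lambda-1}\Big)\leq2ds_j.
$$

Suppose first that $d=1$, and choose $\alpha$ uniformly at random. The terms $s_i(\alpha_i(u_i)-\alpha_i(u_i'))$ are independent and have mean zero, and the $j$-th one has expected absolute value $s_j/2$. By Jensen's inequality, the expected value of $|\varphi_\alpha(x)-\varphi_\alpha(x')|$ is at least $s_j/2$. Hence $\Delta\geq2^{-1/q}s_j/2\geq s_j/4$, which gives \eqref{eq:Claim}.

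Suppose now that $d\geq2$. No edge contains both $u_j$ and $u_j'$, so the sets $H_j(u_j)$ and $H_j(u_j')$ are at distance at least $Ks_j$ from each other. Therefore
$$
h_{j,u_j}(x)+|w_j-w_j'|+h_{j,u_j'}(x')\geq Ks_j.
$$
As $h_{j,u_j}(x')=h_{j,u_j'}(x)=0$, each of the three terms is the absolute increment, between $x$ and $x'$, of a function of the second family. One of them is at least $Ks_j/3$. By \eqref{eq:K},
$$
\Delta\geq\big(2M(|V|+1)\big)^{-1/q}\,\frac{Ks_j}{3}=Ns_j\geq ds_j,
$$
and \eqref{eq:Claim} holds again.

By \eqref{eq:Claim}, the formula in the statement defines an $8$-Lipschitz map $B$ on the set $D_\sigma\iota(\Omega)$. We extend it to $\ell_q^k$ by McShane's theorem.
\end{proof}

The number $K$ is of order $M^{1/q}$, so the error term in Lemma~\ref{Lemma:Slices} is of order $M^{1/q-1/r}$. This leads to the main result of the section.

\begin{theorem}\label{Theo:Transfer}
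Let $1\leq r<q<\infty$, $V=\{0,\dots,N\}^m$, $\lambda\geq N+1$ and $\ep>0$. There exist $M,k\in\N$, a vector $\sigma\in\R^k$ with $\|\sigma\|_q=1$, and a map $B\colon\ell_q^k\to\ell_\infty^m$ with $\Lip(B)\leq8$, with the following property. If $F$ is a Banach space and the maps $f\colon V\to F$ and $\widetilde f\colon\ell_\infty^m\to F$ satisfy
\begin{equation}\label{eq:Selfsimilar}
\widetilde f\Big(\sum_{j=1}^M\lambda^{-j}u_j\Big)=\sum_{j=1}^M\lambda^{-j}f(u_j)\qquad\text{for all }u\in V^M,
\end{equation}
then
$$
\pi_r^L(f)\leq(1+\ep)\,\pi_r^L(\widetilde f\circ B\circ D_\sigma).
$$
\end{theorem}

\begin{proof}
Since $r<q$, and $\kappa$ and $|V|$ do not depend on $M$, we can choose $M$ so large that $2\kappa K(|V|/M)^{1/r}\leq\ep$. Take $k,\iota,\sigma$ and $B$ from Lemma~\ref{Lemma:Recover}. Put $U=\widetilde f\circ B\circ D_\sigma$ and suppose that $C=\pi_r^L(U)$ is finite. Let $\mu$ be a dominating measure for $U$.

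If $\psi$ is a real $1$-Lipschitz function on $\ell_\infty^k$, then $\psi\circ\iota$ is admissible, because all the coordinates of $\iota$ are. On the other hand, Lemma~\ref{Lemma:Recover} and \eqref{eq:Selfsimilar} give
$$
U\big(\iota(w,u^{j,v})\big)-U\big(\iota(w,u^{j,v'})\big)=s_j\big(f(v)-f(v')\big)
$$
for all $j$, $(w,u)\in\Omega$ and $v,v'\in V$. Thus
$$
\|f(v)-f(v')\|^r\leq C^r\int\big|(\psi\circ\iota)_{j,w,u}(v)-(\psi\circ\iota)_{j,w,u}(v')\big|^r\,d\mu(\psi).
$$
Take finitely many points $v_i,v_i'\in V$ and weights $a_i\geq0$, and let
$$
\Gamma=\sup_{g\in B_{V^\#}}\sum_ia_i|g(v_i)-g(v_i')|^r.
$$
For every $j$, $w$ and $u$ we obtain
$$
\sum_ia_i\|f(v_i)-f(v_i')\|^r\leq C^r\,\Gamma\int\Lip\big((\psi\circ\iota)_{j,w,u}\big)^r\,d\mu(\psi).
$$
The integrand is jointly continuous in $(\psi,w)$, so we may average over $(j,w,u)$ and exchange the order of integration. By Lemma~\ref{Lemma:Slices}, the average of the right-hand side is at most $C^r(1+\ep)^r\,\Gamma$. This means that $\pi_r^L(f)\leq(1+\ep)C$.
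\end{proof}

Note that \eqref{eq:Selfsimilar} is automatic when $\widetilde f$ is linear and $f$ is its restriction to $V$. This case already suffices for compositions of two maps.

\section{About $\Pi_p\circ\Lip_0\circ\Pi_q$}\label{Sec:Main}

We now apply Theorem~\ref{Theo:Transfer} repeatedly. It is convenient to give a name to the maps which arise.

\begin{definition}
Let $1<p_1,\dots,p_n<\infty$ and $c>0$. A chain of type $(p_1,\dots,p_n)$ and constant $c$ is a map of the form
$$
f=D_1\circ B_1\circ D_2\circ\dots\circ B_{n-1}\circ D_n\colon\ell_\infty^{k_n}\to\ell_{p_1}^{k_1},
$$
where each $D_i\colon\ell_\infty^{k_i}\to\ell_{p_i}^{k_i}$ is a diagonal operator whose diagonal has $\ell_{p_i}$-norm at most $1$, and each $B_i\colon\ell_{p_{i+1}}^{k_{i+1}}\to\ell_\infty^{k_i}$ satisfies $\Lip(B_i)\leq c$.
\end{definition}

For a point $x$ in the domain of $f$, let $y_i(x)=D_{i+1}\circ B_{i+1}\circ\dots\circ D_n(x)$ be the point at which $B_i$ is evaluated when computing $f(x)$. Given $x_0$ and $h>0$, the map
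$$
f_{x_0,h}(x)=\frac{f(x_0+hx)-f(x_0)}{h}
$$
is a chain of the same type and constant. Indeed, it is obtained by replacing each $B_i$ with the map $y\mapsto\big(B_i(y_i(x_0)+hy)-B_i(y_i(x_0))\big)/h$. Observe that these new maps vanish at the origin.

The next two lemmas put a chain in the position required by Theorem~\ref{Theo:Transfer}.

\begin{lemma}\label{Lemma:Grid}
Let $f\colon\ell_\infty^m\to F$ be a Lipschitz map with $\pi_r^L(f)>C\geq0$. Then there are $x_0\in\ell_\infty^m$, $h>0$ and $N\in\N$ such that the restriction of $f_{x_0,h}$ to $V=\{0,\dots,N\}^m$ has Lipschitz $r$-summing norm greater than $C$.
\end{lemma}

\begin{proof}
Take a finite family of points and weights for which \eqref{eq:Def} fails for $f$, with exponent $r$ and constant $C$. Both sides of \eqref{eq:Def} depend continuously on the points, so we may assume that the points have rational coordinates. Then they lie in a set of the form $x_0+hV$. By McShane's theorem, the supremum in \eqref{eq:Def} is unchanged when it is taken over the $1$-Lipschitz functions on this set. It remains to rescale.
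\end{proof}

\begin{lemma}\label{Lemma:Selfsimilar}
Let $f$ be a chain of constant $c$ defined on $\ell_\infty^m$, and let $V=\{0,\dots,N\}^m$. If $\lambda$ is large enough, then for every $M\in\N$ there is a chain $\widetilde f$ of the same type and of constant $2c$ which satisfies \eqref{eq:Selfsimilar}.
\end{lemma}

\begin{proof}
For $i<n$, consider the finite set $A_i=y_i(V)$. Take $\lambda>1$ so large that
$$
\frac{{\rm diam}(A_i)}{\lambda-1}\leq\frac13\|a-a'\|
$$
for every $i$ and all distinct $a,a'\in A_i$. Fix $i$ and $M$. Let $(a_l)$ and $(a_l')$ be distinct elements of $A_i^M$, and let $j$ be the first index at which they differ. Then
\begin{align*}
\Big\|\sum_l\lambda^{-l}(a_l-a_l')\Big\|&\geq\frac23\,\lambda^{-j}\|a_j-a_j'\|,\\
\Big\|\sum_l\lambda^{-l}\big(B_i(a_l)-B_i(a_l')\big)\Big\|&\leq\frac43\,c\,\lambda^{-j}\|a_j-a_j'\|.
\end{align*}
Hence the rule $\sum_l\lambda^{-l}a_l\mapsto\sum_l\lambda^{-l}B_i(a_l)$ gives a well-defined $2c$-Lipschitz map. By McShane's theorem it has a $2c$-Lipschitz extension $\widetilde B_i\colon\ell_{p_{i+1}}^{k_{i+1}}\to\ell_\infty^{k_i}$. Since the operators $D_i$ are linear, the chain
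$$
\widetilde f=D_1\circ\widetilde B_1\circ D_2\circ\dots\circ\widetilde B_{n-1}\circ D_n
$$
satisfies \eqref{eq:Selfsimilar}.
\end{proof}

\begin{prop}\label{Prop:Chains}
Let $1<p_1,\dots,p_n<\infty$, $1\leq r<\min_ip_i$ and $C>0$. There is a chain $f$ of type $(p_1,\dots,p_n)$ and constant $2^{n+1}$ such that $\pi_r^L(f)>C$.
\end{prop}

\begin{proof}
We use induction on $n$. The case $n=1$ is Example~\ref{Ex:Diagonal} with $m$ large.

Assume that the result holds for $n$, and let $r<\min\{p_1,\dots,p_{n+1}\}$. Take a chain $f$ of type $(p_1,\dots,p_n)$ and constant $2^{n+1}$, defined on some $\ell_\infty^m$, with $\pi_r^L(f)>2C$. By Lemma~\ref{Lemma:Grid}, after replacing $f$ with some $f_{x_0,h}$ we have $\pi_r^L(f|_V)>2C$ for a grid $V=\{0,\dots,N\}^m$.

Choose $\lambda\geq N+1$ large enough for Lemma~\ref{Lemma:Selfsimilar}. Apply Theorem~\ref{Theo:Transfer} with $q=p_{n+1}$ and $\ep=1$ to obtain $M$, $\sigma$ and $B$. For this $M$, let $\widetilde f$ be the chain given by Lemma~\ref{Lemma:Selfsimilar}. Since $8\leq2^{n+2}$, the map $\widetilde f\circ B\circ D_\sigma$ is a chain of type $(p_1,\dots,p_{n+1})$ and constant $2^{n+2}$. Its Lipschitz $r$-summing norm is at least $\frac12\pi_r^L(f|_V)>C$.
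\end{proof}

Taking direct sums, we obtain a single map which works for all $r$ at once.

\begin{theorem}\label{Theo:Main}
Let $n\geq2$ and $1<p_1,\dots,p_n<\infty$. There exist sequences $\sigma_i\in\ell_{p_i}$ with $\|\sigma_i\|_{p_i}\leq1$, and maps $B_i\in\Lip_0(\ell_{p_{i+1}},c_0)$ with $\Lip(B_i)\leq1$, such that
$$
U=D_{\sigma_1}\circ B_1\circ D_{\sigma_2}\circ\dots\circ B_{n-1}\circ D_{\sigma_n}\colon c_0\to\ell_{p_1}
$$
is not Lipschitz $r$-summing for any $1\leq r<\min_ip_i$.
\end{theorem}

\begin{proof}
Put $c=2^{n+1}$, and choose numbers $1\leq r_\nu<\min_ip_i$, $\nu\in\N$, which increase to $\min_ip_i$. By Proposition~\ref{Prop:Chains}, there are chains
$$
f_\nu=D_1^\nu\circ B_1^\nu\circ\dots\circ B_{n-1}^\nu\circ D_n^\nu
$$
of type $(p_1,\dots,p_n)$ and constant $c$ with $\pi_{r_\nu}^L(f_\nu)>4^{n\nu}$. Replacing $f_\nu$ with $(f_\nu)_{0,1}$, we may assume that $B_i^\nu(0)=0$.

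Next we rescale the factors. For fixed $\nu$, let $t_i=c^{\,i-n}\,2^{-(n-i+1)\nu}$ and define
$$
\widehat D_i^\nu=2^{-\nu}D_i^\nu,\qquad\widehat B_i^\nu(y)=c^{-1}t_{i+1}\,B_i^\nu(y/t_{i+1}).
$$
The maps $\widehat B_i^\nu$ are $1$-Lipschitz and vanish at the origin. Since $t_n=2^{-\nu}$ and $t_i=2^{-\nu}c^{-1}t_{i+1}$, the composition of the rescaled factors is $t_1f_\nu=c^{1-n}2^{-n\nu}f_\nu$.

For each $i$, split the coordinates of $c_0$ and $\ell_{p_i}$ into consecutive blocks, the $\nu$-th of which has the size of $D_i^\nu$. Let $D_{\sigma_i}$ act as $\widehat D_i^\nu$ on the $\nu$-th block. Then $\|\sigma_i\|_{p_i}\leq\sum_\nu2^{-\nu}=1$. For $y=(y_\nu)_\nu\in\ell_{p_{i+1}}$, written in blocks, put
$$
B_i(y)=\big(\widehat B_i^\nu(y_\nu)\big)_\nu.
$$
As $\|\widehat B_i^\nu(y_\nu)\|_\infty\leq\|y_\nu\|\to0$, this is a $1$-Lipschitz map into $c_0$ which vanishes at the origin.

On the $\nu$-th block of $c_0$, the map $U$ coincides with $c^{1-n}2^{-n\nu}f_\nu$. If $r<\min_ip_i$, then $r\leq r_\nu$ for all large $\nu$, and for these $\nu$
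$$
\pi_r^L(U)\geq\pi_{r_\nu}^L(U)\geq c^{1-n}2^{-n\nu}\pi_{r_\nu}^L(f_\nu)\geq c^{1-n}2^{n\nu}.
$$
Therefore $\pi_r^L(U)=\infty$.
\end{proof}

The case $n=2$ answers the question of Farmer and Johnson. We state it in terms of factorizations.

\begin{theorem}\label{Theo:Solution}
Let $1\leq p,q,r<\infty$. The following statements are equivalent.
\begin{enumerate}[\upshape (i)]
\item $S\circ T\in\Pi_r^L(X,Z)$ for all metric spaces $X,Y,Z$ and all $T\in\Pi_q^L(X,Y)$, $S\in\Pi_p^L(Y,Z)$.
\item There is a constant $C$ such that $\pi_r^L(S\circ T)\leq C\,\pi_p^L(S)\,\pi_q^L(T)$ for all maps $T\colon X\to Y$ and $S\colon Y\to Z$ between finite metric spaces.
\item A map $U$ is Lipschitz $r$-summing whenever it has a factorization
$$
\xymatrix{
c_0\ar[r]^U\ar[d]_{D_\sigma}&\ell_p\\
\ell_q\ar[r]^B&c_0\ar[u]_{D_\tau}
}
$$
with $\sigma\in\ell_q$, $\tau\in\ell_p$ and $B\in\Lip_0(\ell_q,c_0)$.
\item $r\geq\min\{p,q\}$.
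\end{enumerate}
\end{theorem}

\begin{proof}
If (iv) holds, then the ideal property and the inequalities after Theorem~\ref{Theo:Domination} give $\pi_r^L(S\circ T)\leq\pi_p^L(S)\,\pi_q^L(T)$ for all $S$ and $T$. So (iv) implies (i) and (ii).

Statement (i) implies (iii) by taking $T=D_\sigma$ and $S=D_\tau\circ B$. To see that (ii) implies (iii), restrict this $T$ to a finite set $X_0\subset c_0$ and this $S$ to $T(X_0)$. Then
$$
\pi_r^L(U|_{X_0})\leq C\,\|\tau\|_p\,\Lip(B)\,\|\sigma\|_q.
$$
By McShane's theorem, $\pi_r^L(U)$ is the supremum of the numbers $\pi_r^L(U|_{X_0})$, so it is finite.

Finally, if (iv) fails then $p,q>1$, and Theorem~\ref{Theo:Main} with $n=2$ shows that (iii) fails.
\end{proof}

In (iii) the map $B$ can be attached to either of the diagonal operators. Thus (i) remains false for $r<\min\{p,q\}$ if $T$ is required to be linear, and also if $S$ is required to be linear. By Corollary~\ref{Coro:Linear}, Pietsch's exponent is restored when it is $S\circ T$ that is linear.

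The factors $D_\sigma$ and $D_\tau\circ B$ are moreover Lipschitz $q$-nuclear and Lipschitz $p$-nuclear in the sense of \cite{CZ2}. Since Lipschitz $r$-nuclear and Lipschitz $r$-integral maps are Lipschitz $r$-summing, these two classes have no composition formula either. In the language of \cite{CD}, the linear $q$-summing operator $D_\sigma$ given by Theorem~\ref{Theo:Main} is not Lipschitz $(p,r)$-mixing for any $r<\min\{p,q\}$.

We close with Hilbert spaces. For linear operators on $\ell_2$, all the classes $\Pi_p$ with $1\leq p<\infty$ coincide with the Hilbert--Schmidt class (see \cite[Chapter~4]{DJT}). This has no Lipschitz counterpart.

\begin{corollary}
There is a Lipschitz $2$-summing map $S\colon\ell_2\to\ell_2$ which is not Lipschitz $r$-summing for any $1\leq r<2$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{Theo:Main} with $n=2$ and $p_1=p_2=2$, and let $S=D_{\sigma_1}\circ B_1$. Then $\pi_2^L(S)\leq1$. If $S$ were Lipschitz $r$-summing for some $r<2$, so would be $U=S\circ D_{\sigma_2}$.
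\end{proof}

\end{document}
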